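\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\header}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Din}{\Delta_{\mathrm{in}}}
\newcommand{\Dout}{\Delta_{\mathrm{out}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AC}{\textup{\texttt{ApproxContributions}}\xspace}
\newcommand{\BiPPR}{\textup{\texttt{BiPPR}}\xspace}
\newcommand{\Drip}{\textup{\texttt{Drip}}\xspace}
\newcommand{\Feed}{\textup{\texttt{Feed}}}
\newcommand{\Push}{\textup{\texttt{Push}}}
\newcommand{\jump}{\textup{\textsc{jump}}\xspace}

\title{Local Computation of PageRank with Two Counters}
\author{Claude}
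\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Wang, Wei, Wen, and Yang (STOC~'24) that the PageRank $\pi(t)$ of a node in a directed graph can be estimated in $O(\sqrt{nD})$ time. Here $D=\min(\Din,\Dout,\sqrt m)$, where the graph has $n$ nodes, $m$ edges, and maximum in-degree and out-degree $\Din$ and $\Dout$.

The proof follows two counters during backward exploration: the number $W$ of additions made to residues, and their total amount $M$. A short count shows that $W=O(DM)$ at all times, while $M$ certifies a lower bound on $\pi(t)$. It therefore suffices to explore until $WM$ reaches order $n$ and then simulate $W$ random walks. There is no parameter search, restart, statistical stopping test, or median trick. The same count gives the $O(n\pi(t)D/\epsilon)$ bound for \AC and the $O(\min(D/\delta,m))$ bound for detecting the $\delta$-contributing set. We also derive the accompanying lower bounds from a single construction.
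\end{abstract}

\section{Introduction}

\emph{PageRank} scores a node by the chance that a short random walk, started at a random node, ends there. A \emph{local algorithm} tries to learn one such score while reading little of the graph. Its two standard tools are forward simulation of walks and backward propagation of probability from the target. The latter is done by \AC~\cite{ABC08}, and \BiPPR~\cite{LBG16} joins the two.

Wang, Wei, Wen, and Yang~\cite{WWWY24} determined the worst-case cost of both algorithms. Their proof treats each of the three graph parameters by a separate argument. It then has to search for the right push threshold, which depends on those parameters and on the very score being estimated. We show that one inequality between two observable quantities replaces both the separate arguments and the search.

\subsection{Problem Formulations}

Let $G=(V,E)$ be a directed graph with $n$ nodes, $m$ edges, maximum in-degree $\Din$, and maximum out-degree $\Dout$. Self-loops are allowed, parallel edges are not, and every node has an outgoing edge. Fix a constant $\alpha\in(0,1)$ and write
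\[
  \beta=1-\alpha,\qquad D=\min\big(\Din,\Dout,\sqrt m\big)\ge1 .
\]
At each step, an \emph{$\alpha$-discounted walk} stops with probability $\alpha$ and otherwise follows a uniformly random outgoing edge. The \emph{contribution} $\pi(s,t)$ is the probability that the walk from $s$ stops at $t$. The \emph{PageRank} of $t$ is $\pi(t)=\frac1n\sum_s\pi(s,t)$.

Given a target $t$, we study three tasks: approximating every $\pi(s,t)$ within additive error $\epsilon$; finding a superset of the \emph{$\delta$-contributing set} $\{s:\pi(s,t)\ge\delta n\pi(t)\}$; and estimating $\pi(t)$ within a factor $1\pm c$ with failure probability $p_f$. All four parameters lie in $(0,1)$. As in \cite[Section~5]{WWWY24}, the algorithm for the third task knows $n$. None of our algorithms knows $m$, $\Din$, $\Dout$, or $\pi(t)$.

\subsection{Our Results}

Our contribution is the proofs. The first three theorems are Theorems 1.1, 1.2, and 1.4 of \cite{WWWY24}.

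\begin{theorem}\label{thm:vector}
With any order of pushes, \AC approximates all contributions to $t$ within additive error $\epsilon$ in $O(n\pi(t)D/\epsilon)$ time, using only local queries.
\end{theorem}

\begin{theorem}\label{thm:set}
A superset of the $\delta$-contributing set of $t$ can be found deterministically in $O(\min(D/\delta,m))$ time, using only local queries.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
A $(1\pm c)$-approximation of $\pi(t)$ can be computed with probability at least $1-p_f$ in expected time
\[
 O\Big(n^{1/2}\cdot\min\big(\Din^{1/2},\Dout^{1/2},m^{1/4}\big)\cdot c^{-1}\sqrt{\log(2/p_f)}\Big).
\]
\end{theorem}

\noindent
The dependence on $c$ and $p_f$ is the one that \cite{WWWY24} obtains with ideally chosen parameters. We also reprove the lower bounds, which are Theorems 1.3, 1.5, and 1.6 there.

\begin{theorem}[Informal]\label{thm:set-informal}
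With only local queries, detecting the $\delta$-contributing set takes $\Omega(\min(D/\delta,m))$ queries in the worst case.
\end{theorem}

\begin{theorem}[Informal]\label{thm:main-informal}
Estimating $\pi(t)$ within a constant factor takes $\Omega(\sqrt{nD})$ queries in the worst case if $\Din=n^{\Omega(1)}$, and $\Omega(n^{1/2-\gamma}D^{1/2+\gamma})$ queries in general, for every constant $\gamma>0$.
\end{theorem}

\noindent
See Theorems~\ref{thm:set-lower} and~\ref{thm:main-lower} for precise statements. The former keeps $\delta$ below an explicit constant, above which the problem is trivial.

\subsection{Technical Overview}

Backward exploration spends its time adding numbers to residues. We call each addition a \emph{deposit}, and we record the number $W$ of deposits and their total amount $M$. Scale the process so that a push needs residue at least $1$, and let $k$ be the amount fed in at $t$. Our one lemma for the upper bounds says that
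\[
  W=O(DM)\qquad\text{and}\qquad \alpha M\le kn\pi(t).
\]
The first inequality holds because a deposit is small only when its recipient has out-degree above $D$, and no node has more than $D$ such parents. The second is the usual push invariant, summed over all sources. Together they give Theorem~\ref{thm:vector}.

To avoid choosing $k$ in advance, we feed in one unit at a time. Completing an estimate by sampling takes about $1/(k\pi(t))$ walks. This number is unknown, but it is $O(n/M)$, and the algorithm knows $M$. So we stop once $W\approx n/M$. At that moment $W^2=O(DMW)=O(nD)$, which is Theorem~\ref{thm:main}. The decision to stop precedes all randomness, so a single Chernoff bound proves correctness.

For the lower bounds, we reroute one random edge through the root of a hidden tree. The root is a contributor that is hard to find, and the size of its tree controls $\pi(t)$.

\subsection{Paper Organization}

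Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:related} discusses earlier proofs and the ideas we borrow. Sections~\ref{sec:push} and~\ref{sec:bippr} prove the upper bounds. Sections~\ref{sec:set-lower} and~\ref{sec:main-lower} prove the lower bounds.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{PageRank and Contributions}

If $(u,v)\in E$, we write $u\to v$ and call $u$ a \emph{parent} of $v$ and $v$ a \emph{child} of $u$. The out-degree of $u$ is $\dout(u)$. By definition, $\sum_v\pi(s,v)=1$ and $n\pi(v)\ge\pi(v,v)\ge\alpha$. Splitting walks by their last edge gives
\begin{equation}\label{eq:rec}
  \pi(s,v)=\alpha\mathbf 1\{s=v\}+\beta\sum_{u\to v}\frac{\pi(s,u)}{\dout(u)} .
\end{equation}

\subsection{The Graph-Access Model}

We use the arc-centric model, as in \cite{WWWY24}. A \emph{local query} returns the in-degree, out-degree, $j$-th parent, or $j$-th child of a node. A \jump returns a uniformly random node. An algorithm can refer only to $t$ and to nodes returned by earlier queries. Queries, arithmetic, and dictionary operations have unit cost. A walk started by a \jump stops at $v$ with probability $\pi(v)$ and takes $O(1)$ expected time to simulate.

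\subsection{The Chernoff Bound}

We use one external result. If $Z$ is a sum of independent $[0,1]$-valued variables, $\E Z\le\mu$, and $0<c<1$, then
\begin{equation}\label{eq:chernoff}
  \Pr\big\{|Z-\E Z|\ge c\mu\big\}\le2e^{-c^2\mu/3}.
\end{equation}
This is a case of Bernstein's inequality \cite[Chapter~2]{BLM13}, since $\operatorname{Var}Z\le\mu$.

\section{Related Work}\label{sec:related}

\subsection{Estimating PageRank Contributions}

The push operation, its invariant, and the use of reserves to bound PageRank from below are due to Andersen et al.~\cite{ABC08}. The proof of Theorem~\ref{thm:vector} in \cite{WWWY24} starts from their bound on the number of pushes and from two degree-weighted cost bounds \cite{LG13,WWG20}. It handles $\Din$, $\Dout$, and $\sqrt m$ in turn, the last by Cauchy--Schwarz. For Theorem~\ref{thm:set}, it combines three algorithms, each with its own progress measure and repeated halving of the threshold.

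We instead separate nodes of high and low degree, a device familiar from subgraph counting \cite{AYZ97}. Feeding in one unit at a time and firing nodes until the configuration is stable is the schedule of Engel's probabilistic abacus \cite{Eng75}.

\subsection{Estimating Single-Node PageRank}

The estimator we use is that of Lofgren, Banerjee, and Goel~\cite{LBG16}. Balancing backward and forward work at run time appears as a heuristic in \cite{LBGS14,LBG16}. Bressan, Peserico, and Pretto~\cite{BPP23} obtained sublinear worst-case bounds, which \cite{WWWY24} improved to Theorem~\ref{thm:main}.

Later work refines the picture in other directions. Thorup, Wang, Wei, and Yang~\cite{TWWY26} determine the complexity up to logarithmic factors when degree bounds are known in advance. Bertram et al.~\cite{BJT25} treat further query types. Thorup and Wang~\cite{TW25} show that an adaptive \BiPPR is instance-optimal up to polylogarithmic factors on a large class of graphs. To our knowledge, the comparison of $W$ with $M$ and the stopping rule on their product are new.

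Our hard instances keep the trees and the layer of high-out-degree parents from \cite{WWWY24}. Trees of arity $\Din$, and the resulting range $\Din=n^{\Omega(1)}$, come from \cite{TWWY26}. Degree-preserving edge exchanges are used in \cite{BJT25}, and \cite{TW25} attaches unseen nodes behind an unread edge. We only arrange these ingredients so that one calculation serves all the lower bounds.

\section{The Complexity of \texttt{ApproxContributions}}\label{sec:push}

This section proves Theorems~\ref{thm:vector} and~\ref{thm:set}. We keep \emph{reserves} $p(v)$, \emph{residues} $r(v)$, and numbers $k,W,M$, all initially zero. To \emph{deposit} $x$ at $u$ is to add $x$ to both $r(u)$ and $M$, and to add $1$ to $W$. There are two operations.
\begin{itemize}
\item $\Feed(a)$, allowed for $a\ge1$: add $a$ to $k$ and deposit $a$ at $t$.
\item $\Push(v)$, allowed when $a:=r(v)\ge1$: set $r(v)$ to $0$, add $\alpha a$ to $p(v)$, and then deposit $\beta a/\dout(u)$ at each parent $u$ of $v$.
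\end{itemize}
Every push at $v$ can be charged to the latest earlier deposit at $v$. Hence, keeping a list of the nodes ready to be pushed, we can run the process in $O(W)$ time.

\begin{lemma}\label{lem:count}
Consider any sequence of allowed operations. Between operations,
\begin{equation}\label{eq:inv}
  k\,\pi(s,t)=p(s)+\sum_v\pi(s,v)\,r(v)\qquad\text{for all }s\in V.
\end{equation}
Initially and after every deposit, even in the middle of a push,
\begin{equation}\label{eq:count}
  W\le\frac{2D}{\beta}\,M\qquad\text{and}\qquad\alpha M\le kn\pi(t).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:inv} start at zero. A feed adds $a\pi(s,t)$ to both, and by \eqref{eq:rec} a push changes neither.

Whatever has been deposited either is still a residue or was removed by a push, so $M=\sum_vr(v)+\sum_vp(v)/\alpha$. Summing \eqref{eq:inv} over $s$ and using $n\pi(v)\ge\alpha$ gives
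\begin{equation}\label{eq:sum}
  kn\pi(t)=\sum_vp(v)+\sum_vn\pi(v)\,r(v)\ge\alpha M .
\end{equation}
The bound $\alpha M\le kn\pi(t)$ also holds during a push, since finishing the push leaves $k$ unchanged and can only increase $M$.

Call $u$ \emph{heavy} if $\dout(u)>D$. Every node has at most $D$ heavy parents: it has at most $\Din$ parents, no out-degree exceeds $\Dout$, and at most $\sqrt m$ out-degrees exceed $\sqrt m$. Each push removes at least one unit deposited earlier, so at most $M$ pushes have begun. They have made at most $DM$ deposits at heavy nodes. Every other deposit is at least $\beta/D$, so there are at most $DM/\beta$ of those. Thus $W\le DM+DM/\beta\le2DM/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
With its reserves and residues multiplied by $1/\epsilon$, \AC performs $\Feed(1/\epsilon)$ and then pushes nodes with $r(v)>1$ until none remain. Its output is $\epsilon p$. By \eqref{eq:count}, it ends with $W\le\frac{2}{\alpha\beta}\,n\pi(t)D/\epsilon$. By \eqref{eq:inv}, $0\le\pi(s,t)-\epsilon p(s)\le\epsilon$ for every $s$.
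\end{proof}

The other two upper bounds use Algorithm~\ref{alg:drip}, with different stopping conditions.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\Drip}\label{alg:drip}
\While{\textup{true}}{
  $\Feed(1)$\;
  \lWhile{\textup{some node $v$ has $r(v)\ge1$}}{$\Push(v)$}
}
\BlankLine
\textbf{Stopping:} test the condition after every deposit. As soon as it holds, restore $p$ and $r$ to their values just after the latest feed, keep $k,W,M$, and halt.\;
\end{algorithm}

\noindent
Restoring takes $O(W)$ time with a log of changes. The restored vectors satisfy \eqref{eq:inv} with the final $k$. They also satisfy $0\le r(v)<2$ for all $v$, since all residues are below $1$ before a feed. The final counters satisfy \eqref{eq:count}. If the process is never stopped, $W$ grows without bound, and by \eqref{eq:count} so does $M$. Hence both stopping conditions used below are eventually met.

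\begin{proof}[Proof of Theorem~\ref{thm:set}]
Run \Drip until $M\ge2/(\alpha\delta)$, and return $\{s:p(s)>0\}$. Applying \eqref{eq:count} before the last deposit gives $W=O(D/\delta)$. Every $s$ in the $\delta$-contributing set is returned, because
\[
  p(s)>k\pi(s,t)-2\ge\delta kn\pi(t)-2\ge\delta\alpha M-2\ge0 .
\]
To get the minimum with $m$, interleave this with a backward breadth-first search from $t$, which lists all nodes of positive contribution in $O(m)$ time. Return whichever answer comes first.
\end{proof}

\section{The Complexity of \texttt{BiPPR}}\label{sec:bippr}

This section proves the main theorem.

\header{Bidirectional Estimator.}
Let $\lambda=6\ln(2/p_f)/(\alpha c^2)$. Run \Drip until
\[
  WM\ge\lambda n .
\]
Then simulate $W$ independent walks from uniformly random nodes. If they stop at $X_1,\dots,X_W$, return
\[
  \hat\pi(t)=\frac1k\left(\frac1n\sum_vp(v)+\frac1W\sum_{j=1}^Wr(X_j)\right).
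\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M'$ be the value of $M$ before the last deposit. The stopping condition did not hold then, so \eqref{eq:count} gives
\[
  (W-1)^2\le\frac{2D}{\beta}\,M'(W-1)<\frac{2\lambda}{\beta}\,nD .
\]
The expected running time is therefore $O(W)=O(\sqrt{\lambda nD})$, as required.

The values $k,W,M,p,r$ are deterministic, so $Z=\sum_jr(X_j)/2$ is a sum of independent $[0,1]$-valued variables. Put $\mu=Wk\pi(t)/2$. The equality in \eqref{eq:sum}, applied to the restored vectors, shows that
\[
  \E Z\le\mu\qquad\text{and}\qquad\frac{\hat\pi(t)-\pi(t)}{\pi(t)}=\frac{Z-\E Z}{\mu}.
\]
By \eqref{eq:count} and the stopping condition, $\mu\ge\alpha WM/(2n)\ge\alpha\lambda/2=3\ln(2/p_f)/c^2$. By \eqref{eq:chernoff}, the relative error exceeds $c$ with probability at most $p_f$.
\end{proof}

\header{Remark.}
The proof in \cite{WWWY24} bounds the variance and applies Chebyshev's inequality and the median trick. It then removes the unknown parameters by halving the threshold inside a loop that doubles a budget. That loop ends with a test on the random estimate, for which the reader is referred to the literature on sequential sampling. None of these steps is needed here, because $M$ certifies that $W$ samples suffice before any is drawn.

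\section{Lower Bounds for Detecting the Contributing Set}\label{sec:set-lower}

This section proves Theorem~\ref{thm:set-informal} and builds the instances for both lower bounds. From now on, $\Din,\Dout,m$ are prescribed functions of $n$ with
\[
  \Din,\Dout\in\Omega(1)\cap O(n),\qquad m\in\Omega(n)\cap O(n\Din)\cap O(n\Dout).
\]
We define $D$ from them as before, so $m=O(nD)$. A graph is \emph{admissible} if it has $\Theta(n)$ nodes, $\Theta(m)$ edges, maximum in-degree $\Theta(\Din)$, and maximum out-degree $\Theta(\Dout)$. As in \cite{WWWY24}, the implied constants may depend on $\alpha$ and on the constants in the theorem at hand.

\begin{theorem}\label{thm:set-lower}
Fix constants $\sigma>0$ and $\delta_0<\beta/(1+\beta)$, and let $0<\delta(n)\le\delta_0$. Suppose an algorithm uses only local queries and returns a superset of the $\delta$-contributing set with probability at least $\sigma$. For all large $n$, it makes $\Omega(\min(D/\delta,m))$ expected queries on some admissible graph and target.
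\end{theorem}

\header{Trees.}
Fix an integer $b\ge\beta^{-2}$ and put $\eta=\log_b(1/\beta)\le1/2$. The tree $T_N$ has nodes $1,\dots,N$ and edges $j\to\lceil j/b\rceil$, so its root $1$ has a self-loop. Node $j$ has depth $\lceil\log_bj\rceil$, and its contribution to the root is $\beta^{\lceil\log_bj\rceil}\in[\beta j^{-\eta},j^{-\eta}]$. The total $\Phi(N)$ of these contributions therefore satisfies
\begin{equation}\label{eq:tree}
  \beta N^{1-\eta}\le\Phi(N)\le2N^{1-\eta}.
\end{equation}

\header{Hard Instances.}
Let $d=\lceil D\rceil$. Given positive integers $L,N_1,\dots,N_h$, put $L'=\max(L,d)$. The graph $H$ is the disjoint union of three parts.
\begin{enumerate}
\item \emph{The target part} has nodes $v_1,\dots,v_{L'}$ and \emph{decoys} $w_1,\dots,w_{L'}$. The nodes $v_1,\dots,v_L$ form a copy of $T_L$ with root $t=v_1$, and every other $v_j$ has a self-loop. Decoy $w_j$ points to $v_{j+1},\dots,v_{j+d}$, with indices modulo $L'$.
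\item \emph{The hidden trees} are copies of $T_{N_1},\dots,T_{N_h}$, with roots $u_1,\dots,u_h$.
\item \emph{The padding} is any admissible graph with at least $n$ nodes. For example, take an $n$-node circulant of degree $\Theta(m/n)$, an in-star with $\lceil\Din\rceil$ leaves, and an out-star with $\lceil\Dout\rceil$ leaves, with self-loops on the sinks.
\end{enumerate}
The $dL$ edges from decoys into $T_L$ are the \emph{candidates}. For a candidate $e=(w,v)$ and $1\le i\le h$, obtain $H_{e,i}$ from $H$ by replacing
\[
  w\to v,\quad u_i\to u_i\qquad\text{with}\qquad w\to u_i,\quad u_i\to v,
\]
reusing the vacated positions in the adjacency lists. No degree changes. All these graphs have the same number $n'\ge n$ of nodes. They are admissible whenever
\begin{equation}\label{eq:size}
  b=O(\Din),\qquad dL=O(m),\qquad\textstyle\sum_iN_i=O(n),
\end{equation}
since $d^2=O(m)$ then gives $dL'=O(m)$ and $L'=O(m/d)=O(n)$.

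\begin{lemma}\label{lem:value}
In $H_{e,i}$, the contribution $x_e=\pi(u_i,t)$ does not depend on $i$, and
\[
  \Phi(N_i)\le\frac{n'\pi(t)}{x_e}\le\Phi(N_i)+\frac{4L}{\beta^2}.
\]
\end{lemma}

\begin{proof}
With $e=(w,v)$, we have $x_e=\beta\pi(v,t)\ge\beta^2L^{-\eta}$, and $\pi(v,t)$ is determined by $T_L$. Only three groups of nodes can reach $t$. The $i$-th hidden tree contributes $x_e\Phi(N_i)$ in total, and $T_L$ contributes $\Phi(L)$. The decoys contribute at most $\beta\Phi(L)$: each node $z$ of $T_L$ is the head of $d$ candidates, and each of them, rerouted or not, accounts for at most $\beta\pi(z,t)/d$. Finally, $2\Phi(L)\le4L^{1-\eta}\le4Lx_e/\beta^2$ by \eqref{eq:tree}.
\end{proof}

\begin{lemma}\label{lem:hide}
Choose $(e,i)$ uniformly. Run an algorithm with target $t$ on $H$ and on $H_{e,i}$, using the same coins and \jump outcomes. If the runs differ with probability at least $\tau$, then the algorithm makes at least $\tau^2/(4\rho)$ expected queries on some $H_{e,i}$, where
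\[
  \rho=\frac1{dL}+\frac1n\sum_iN_i .
\]
The second term can be dropped if the algorithm uses only local queries.
\end{lemma}

\begin{proof}
The runs agree until the run on $H$ reads the edge $e$ or jumps into a hidden tree, because in $H$ the hidden trees can be reached in no other way. The run on $H$ is independent of $e$, and a query reads at most one edge. So one of these events occurs within $q$ queries with probability at most $q\rho$. Take $q=\lfloor\tau/(2\rho)\rfloor$. With probability at least $\tau/2$, the runs differ although their first $q$ answers agree. In that case the run on $H_{e,i}$ makes at least $q+1>\tau/(2\rho)$ queries. Averaging over $(e,i)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set-lower}]
Take $b=\lceil\beta^{-2}\rceil$ and a single hidden node, so $h=N_1=1$. For $\delta\le\beta^2/5$, let
\[
  L=\min\big(\lfloor\beta^2/(5\delta)\rfloor,\lceil m/d\rceil\big).
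\]
Then \eqref{eq:size} holds. Lemma~\ref{lem:value} gives $n'\pi(t)/x_e\le5L/\beta^2\le1/\delta$, so $u_1$ is in the $\delta$-contributing set in every $H_{e,1}$. On $H$ the algorithm never sees $u_1$. The runs thus differ with probability at least $\sigma$, and Lemma~\ref{lem:hide} gives the bound $\Omega(dL)=\Omega(\min(D/\delta,m))$.

For $\beta^2/5<\delta\le\delta_0$, take $L=1$ and let every decoy also point to the same $Cd$ new nodes with self-loops, where $C$ is a constant. Admissibility and the proof of Lemma~\ref{lem:hide} are unaffected. Now $x_e=\beta$ and $n'\pi(t)\le1+\beta+1/C$, so $u_1$ is again in the $\delta$-contributing set if $C$ is large. The bound is $\Omega(d)=\Omega(D/\delta)$.
\end{proof}

\header{Remark.}
Theorem~6.1 of \cite{WWWY24} is stated for all $\delta\in(0,1)$, but some restriction is necessary. A walk from $s\ne t$ must move before it reaches $t$, so $\pi(s,t)\le\beta\pi(t,t)$. Hence $s$ supplies at most a $\beta/(1+\beta)$ fraction of the total contribution. For $\delta>\beta/(1+\beta)$, the answer $\{t\}$ is correct and needs no queries.

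\section{Lower Bounds for Single-Node PageRank Estimation}\label{sec:main-lower}

This section proves Theorem~\ref{thm:main-informal} by giving the hidden trees geometrically increasing sizes.

\begin{theorem}\label{thm:main-lower}
Fix constants $\sigma,\gamma>0$ and $K\ge1$. Suppose an algorithm estimates $\pi(t)$ within a factor $K$ with probability at least $\sigma$. For all large $n$, it makes $\Omega(n^{1/2-\gamma}D^{1/2+\gamma})$ expected queries on some admissible graph and target. If $\Din=n^{\Omega(1)}$, the bound improves to $\Omega(\sqrt{nD})$.
\end{theorem}

\begin{proof}
Take $b=\lceil\max(\Din,\beta^{-2},\beta^{-1/(2\gamma)})\rceil$, so that $\eta\le\min(1/2,2\gamma)$. Fix an integer constant $R$ with $\beta^3\sqrt R>10K^2$, and set
\[
  y=\big\lceil\sqrt{n/d}\,\big\rceil,\qquad L=\lceil y^{1-\eta}\rceil,\qquad h=\lceil2/\sigma\rceil,\qquad N_i=R^iy .
\]
Since $d=O(n)$, we have $y=\Theta(\sqrt{n/d})$ and $dL\le dy=O(n)$, so \eqref{eq:size} holds. Lemma~\ref{lem:value}, together with \eqref{eq:tree} and $L\le2N_i^{1-\eta}$, shows that in $H_{e,i}$
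\[
  \beta N_i^{1-\eta}\le\frac{n'\pi(t)}{x_e}\le\frac{10}{\beta^2}\,N_i^{1-\eta}.
\]
For fixed $e$, raising $i$ by one therefore multiplies $\pi(t)$ by at least $\beta^3\sqrt R/10>K^2$. So any given output is correct for at most one $i$.

The run on $H$ is independent of $(e,i)$, so its output is correct for $H_{e,i}$ with probability at most $1/h\le\sigma/2$. The two runs must then differ with probability at least $\sigma/2$. Lemma~\ref{lem:hide} gives the bound
\[
  \Omega\big(\min(dL,n/y)\big)=\Omega\big(y^{-\eta}\sqrt{nD}\big).
\]
In general, $y^\eta\le y^{2\gamma}=O((n/D)^\gamma)$. If $\Din=n^{\Omega(1)}$, then $y^\eta=\beta^{-\log_by}=O(1)$.
\end{proof}

\header{Remark.}
Taking $\Din=n$ gives the bound $\Omega(n^{1/2}\min(\Dout^{1/2},m^{1/4}))$ of \cite[Theorem~7.1]{WWWY24}. Both parts of their Theorem~7.2 also follow. If $\min(\Din,\Dout)=\Omega(n^{1/3})$, the improved bound applies. If $\min(\Din,\Dout)=o(n^{1/3})$, then $D=\min(\Din,\Dout)$ for large $n$, and the general bound is the one stated there.

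\begin{thebibliography}{WWWY24}

\bibitem[ABC$^+$08]{ABC08}
R.~Andersen, C.~Borgs, J.~Chayes, J.~Hopcroft, V.~Mirrokni, and S.-H.~Teng.
Local computation of PageRank contributions.
\emph{Internet Mathematics}, 5, 2008.

\bibitem[AYZ97]{AYZ97}
N.~Alon, R.~Yuster, and U.~Zwick.
Finding and counting given length cycles.
\emph{Algorithmica}, 17, 1997.

\bibitem[BJT$^+$25]{BJT25}
C.~Bertram, M.~V.~Jensen, M.~Thorup, H.~Wang, and S.~Yan.
Estimating random-walk probabilities in directed graphs.
arXiv:2504.16481, 2025.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem[BPP23]{BPP23}
M.~Bressan, E.~Peserico, and L.~Pretto.
Sublinear algorithms for local graph-centrality estimation.
\emph{SIAM Journal on Computing}, 52, 2023.

\bibitem[Eng75]{Eng75}
A.~Engel.
The probabilistic abacus.
\emph{Educational Studies in Mathematics}, 6:1--22, 1975.

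\bibitem[LBG16]{LBG16}
P.~Lofgren, S.~Banerjee, and A.~Goel.
Personalized PageRank estimation and search: A bidirectional approach.
In \emph{WSDM}, 2016.

\bibitem[LBGS14]{LBGS14}
P.~Lofgren, S.~Banerjee, A.~Goel, and C.~Seshadhri.
FAST-PPR: Scaling personalized PageRank estimation for large graphs.
In \emph{KDD}, 2014.

\bibitem[LG13]{LG13}
P.~Lofgren and A.~Goel.
Personalized PageRank to a target node.
arXiv:1304.4658, 2013.

\bibitem[TW25]{TW25}
M.~Thorup and H.~Wang.
Instance-optimality of bidirectional PageRank estimation.
arXiv:2512.16087, 2025.

\bibitem[TWWY26]{TWWY26}
M.~Thorup, H.~Wang, Z.~Wei, and M.~Yang.
PageRank centrality in directed graphs with bounded in-degree.
In \emph{SODA}, 2026. arXiv:2508.01257.

\bibitem[WWG$^+$20]{WWG20}
H.~Wang, Z.~Wei, J.~Gan, S.~Wang, and Z.~Huang.
Personalized PageRank to a target node, revisited.
In \emph{KDD}, 2020.

\bibitem[WWWY24]{WWWY24}
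H.~Wang, Z.~Wei, J.-R.~Wen, and M.~Yang.
Revisiting local computation of PageRank: Simple and optimal.
In \emph{STOC}, 2024. Theorem and section numbers refer to arXiv:2403.12648.

\end{thebibliography}

\end{document}
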